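\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\Vb}{\overline V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\phi}{\varphi}
\newcommand{\para}[1]{\medskip\noindent\emph{#1.}\ }

\title[The DGFF on a compact manifold: a short proof]{A short proof of the scaling limit of the discrete Gaussian free field on a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

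\begin{document}

\begin{abstract}
In this article we give a short proof of the theorems of Cipriani and van Ginkel on the convergence of the discrete Gaussian free field (DGFF) to the continuum Gaussian free field (GFF) on a compact $d$-dimensional manifold. Apart from basic properties of the heat semigroup, the only analytic input is the Sobolev embedding. The argument also removes their spectral gap condition on the bandwidth, and gives convergence of the Voronoi extension in $H^{-s}$ for the optimal range $s>d/2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The discrete Gaussian free field is the centered Gaussian vector whose covariance inverts the laplacian of a weighted graph. On Euclidean lattices it approximates the continuum Gaussian free field, see \citet{Sheffield}. A manifold carries no preferred lattice, so there one has to decide which graphs to use. \citet{CvG} gave three conditions under which the DGFF converges to the GFF, verified them for uniformly sampled points with heat kernel weights, and proved convergence in a Sobolev space. Smoother fields of Mat\'ern type on point clouds were later studied by \citet{SY}.

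The proof of Cipriani and van Ginkel, the only one we know of, draws on a large body of theory. For the limit of the fields it uses the Bochner--Minlos and L\'evy continuity theorems on nuclear spaces, sup-norm bounds for eigenfunctions, Weyl's law and Rellich's theorem. For the random graphs it uses entropy and concentration estimates, the Li--Yau bound, a gradient bound for the logarithm of the heat kernel and the Trotter--Kurtz theorem. The spectral gap requires in addition the spectral convergence theorem of \citet{vLBB} and a diagonal choice of the bandwidth.

\para{Contributions of this article}
We prove all three theorems of \citet{CvG} without any of these tools. Two observations replace them. First, the high modes of the field are controlled by the norm of a Dirac mass in $H^{-s}$, so that one finite-dimensional approximation gives both the weak* and the Sobolev limit. Second, the matrix of heat kernel weights is a Gram matrix, so that the spectral gap follows from the Cauchy--Schwarz inequality once a single square is known to have almost the same integral on the grid and on the manifold.

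Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$, with normalized volume $\Vb$. Let $W$ be the space of smooth functions of $\Vb$-mean zero, $(S_t)_{t\ge0}$ the heat semigroup and $\phi$ the GFF on $M$. For $N\ge2$ let $V_N=\{p_1^N,\dots,p_N^N\}$ be a set of $N$ points of $M$, with empirical measure $\mu^N$, and put $(u,v)_N:=\int uv\,\dd\mu^N$. Symmetric weights $c_{vw}\ge0$ which make $V_N$ connected define the graph laplacian
\[
L_Nu(v):=\sum_{w\in V_N}c_{vw}\big(u(v)-u(w)\big).
\]
We write $\lambda_2^N$ for its spectral gap, $S^N_\tau:=\e^{-\tau L_N}$ for its semigroup and $\phi_N$ for its zero-average DGFF, which acts on functions by $\langle\phi_N,f\rangle:=(\phi_N,f)_N$. Section~\ref{sec:prelim} contains the definitions of the two fields.

The first Theorem is the general convergence criterion.

\begin{thm}\label{thm:1}
Suppose that
\begin{enumerate}
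\item\label{as:gap} $\delta:=\inf_N\lambda_2^N>0$;
\item\label{as:semigroup} $(f_N,S_\tau^Nf_N)_N\to(f,S_\tau f)$ for all $f\in W$ and $\tau\ge0$, where $f_N:=f|_{V_N}-\int f\,\dd\mu^N$;
\item\label{as:empirical} $\mu^N\to\Vb$ weakly.
\end{enumerate}
Then $\sqrt N\phi_N\to\phi$ in law in $H^{-s}$ for every $s>d/2$, and hence also in $W'$ with the weak* topology.
\end{thm}

The second Theorem provides graphs with these properties. It involves the heat kernel $p_t$ and the Kantorovich distance
\[
W_1(\mu^N,\Vb):=\sup\Big\{\Big|\int F\,\dd\mu^N-\int F\,\dd\Vb\Big|:\ F\text{ is $1$-Lipschitz}\Big\}.
\]

\begin{thm}\label{thm:2}
Let $(V_N)$ be any sequence of grids and let the bandwidths $t_N>0$ satisfy
\begin{equation}\label{eq:band}
t_N\to0,\qquad W_1(\mu^N,\Vb)=o\big(t_N^{d/2+2}\big).
\end{equation}
For the weights $c_{vw}:=p_{t_N}(v,w)/(Nt_N)$, Assumptions~\eqref{as:gap}--\eqref{as:empirical} hold, and $\lambda_2^N$ converges to the spectral gap $\lambda_2$ of $M$. If $V_N$ consists of the first $N$ terms of an i.i.d.\ sequence with law $\Vb$, then almost surely $t_N:=W_1(\mu^N,\Vb)^{1/(d+4)}$ satisfies~\eqref{eq:band}.
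\end{thm}

In \citet{CvG} the bandwidth has to satisfy~\eqref{eq:band} and also to decay slowly enough for $\lambda_2^N\to\lambda_2$. Theorem~\ref{thm:2} shows that the second requirement follows from the first.

The last Theorem concerns the Voronoi cells $C_i:=\{x:\dist(x,p_i^N)=\dist(x,V_N)\}$, with volumes $v_i:=\Vb(C_i)$, and the extension
\[
\langle\widetilde\phi_N,f\rangle:=\frac1N\sum_{i=1}^N\phi_N(p_i^N)\,\frac1{v_i}\int_{C_i}f\,\dd\Vb .
\]

\begin{thm}\label{thm:3}
Under Assumptions~\eqref{as:gap}--\eqref{as:empirical}, $\sqrt N\widetilde\phi_N\to\phi$ in law in the strong topology of $H^{-s}$ for every $s>d/2$.
\end{thm}

This contains the original range $s>d-1/2$ and is larger when $d\ge2$. By Remark~\ref{rmk:sharp} it cannot be enlarged further.

\para{Relation to earlier work}
We keep three elementary steps of \citet{CvG}, and prove them again below: the integration of the semigroup in time, the covering argument for Voronoi cells, and the comparison of laplacians through $W_1$, which goes back to \citet{vGR}. The Gram factorization of a kernel matrix is classical, see \citet{RBD}. The work closest to our gap argument is \citet{Wahl}, who applies this factorization to the heat kernel, treats the degrees separately as we do, and obtains eigenvalue bounds with high probability from operator concentration inequalities. We use the definition of $W_1$ in place of concentration. This needs larger bandwidths, but it is deterministic and works under precisely~\eqref{eq:band}. Interpolation of vectors by the heat kernel is also used by \citet{CW}, and $\infty$-transport distances by \citet{GGHS}. Approximation by finitely many modes is a standard device \citep[Theorem~3.2]{Billingsley}; for recent uses in Sobolev spaces see \citet{Bufetov} and \citet{MaSun}.

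\para{Structure of the paper}
Section~\ref{sec:prelim} collects the definitions and two consequences of the Sobolev embedding. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Subsections~\ref{subsec:1} and~\ref{subsec:2}, and Theorem~\ref{thm:3} in Section~\ref{sec:vor}.

\para{Notation}
The inner product and norm of $L^2(\Vb)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|u\|_N^2:=(u,u)_N$. Functions on $M$ are restricted to $V_N$ without comment. We set $\|f\|_{C^0}:=\|f\|_\infty$ and $\|f\|_{C^1}:=\|f\|_\infty+\|\nabla f\|_\infty$. Constants $C$ depend only on $M$ and on the Sobolev exponents in use.

\section{Preliminaries: definitions and assumptions}\label{sec:prelim}

\subsection{The manifold}
We use the following standard facts, for which see \citet{Grigoryan}. The space $L^2(\Vb)$ has an orthonormal basis $e_1=\1,e_2,\dots$ of smooth eigenfunctions of $-\Delta_M$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\to\infty$, and $S_te_j=\e^{-t\lambda_j}e_j$. For $t>0$ the kernel $p_t$ of $S_t$ with respect to $\Vb$ is smooth, symmetric and strictly positive. The semigroup property reads $p_t(x,\cdot)=S_{t/2}\,p_{t/2}(x,\cdot)$. The Green operator is given by $Ge_1=0$ and $Ge_j=\lambda_j^{-1}e_j$ for $j\ge2$.

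For $r\ge0$ put
\[
\|f\|_{H^r}^2:=(f,e_1)^2+\sum_{j\ge2}\lambda_j^r(f,e_j)^2 .
\]
Let $H^r$ be the completion of $W$ in this norm. Its dual $H^{-r}$ has the norm $\|\psi\|_{H^{-r}}^2=\sum_{j\ge2}\lambda_j^{-r}\langle\psi,e_j\rangle^2$. The Sobolev embedding \citep[Chapters~4 and~5]{Taylor} states that
\begin{equation}\label{eq:sob}
\|f\|_{C^k}\le C\|f\|_{H^r}\qquad\text{for }f\in C^\infty(M),\ k\in\{0,1\},\ r>d/2+k .
\end{equation}

\begin{lemma}\label{lem:tail}
Let $s>d/2$. Then $\rho_J:=\sup_{x\in M}\sum_{j>J}\lambda_j^{-s}e_j(x)^2$ is finite for $J\ge1$ and tends to $0$ as $J\to\infty$.
\end{lemma}

\begin{proof}
Fix $r\in(d/2,s)$ and $x\in M$. The function $f:=\sum_{j=2}^m\lambda_j^{-r}e_j(x)e_j$ satisfies $\|f\|_{H^r}^2=f(x)\le C\|f\|_{H^r}$ by~\eqref{eq:sob}. Hence $\sum_{j=2}^m\lambda_j^{-r}e_j(x)^2\le C^2$ for all $m$, and $\rho_J\le C^2\lambda_{J+1}^{r-s}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
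For $0<t\le1$ and $g\in L^2(\Vb)$,
\[
\|S_{t/2}g\|_\infty\le Ct^{-(d+1)/4}\|g\|,\qquad \|S_{t/2}g\|_{C^1}\le Ct^{-(d+3)/4}\|g\|.
\]
\end{lemma}

\begin{proof}
Since $\lambda^r\e^{-t\lambda}\le Ct^{-r}$ for $\lambda\ge0$, we have $\|S_{t/2}g\|_{H^r}\le Ct^{-r/2}\|g\|$. Apply~\eqref{eq:sob} with $r=(d+1)/2+k$.
\end{proof}

\subsection{The zero-average discrete Gaussian free field}
The operator $L_N$ is symmetric and positive semi-definite, and its kernel consists of the constants. Let $G_N$ vanish on the constants and invert $L_N$ on their orthogonal complement. The field $\phi_N$ is the centered Gaussian vector with covariance matrix $G_N$. Thus for $u:V_N\to\R$,
\begin{equation}\label{eq:var}
\E\big\langle\sqrt N\phi_N,u\big\rangle^2=(u,G_Nu)_N\le\|u\|_N^2/\lambda_2^N .
\end{equation}

\subsection{The continuum GFF}
Let $\xi_2,\xi_3,\dots$ be independent standard Gaussians and let $s>d/2$. Integrating the sum in Lemma~\ref{lem:tail} against $\Vb$ gives
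\begin{equation}\label{eq:tailGFF}
\E\sum_{j>J}\lambda_j^{-s-1}\xi_j^2\le\lambda_2^{-1}\sum_{j>J}\lambda_j^{-s}\le\lambda_2^{-1}\rho_J .
\end{equation}
Therefore $\phi:=\sum_{j\ge2}\lambda_j^{-1/2}\xi_je_j$ converges almost surely in $H^{-s}$. The inclusion $W\subset H^s$ is continuous for the $C^\infty$ topology of $W$, so restriction maps $H^{-s}$ continuously into $W'$ with the weak* topology. The restriction of $\phi$ is centered Gaussian with $\E[\langle\phi,f\rangle\langle\phi,g\rangle]=(f,Gg)$, which is the defining property of the GFF on $M$.

\section{Proofs}\label{sec:proofs}

In Subsection~\ref{subsec:1} we prove convergence for any way of spreading the values of $\phi_N$ over small neighborhoods of the grid points. This covers both Theorem~\ref{thm:1} and Theorem~\ref{thm:3}. In Subsection~\ref{subsec:2} we derive two estimates from the definition of $W_1$ and use them to check the three Assumptions.

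\subsection{Proof of Theorem~\ref{thm:1}}\label{subsec:1}

\begin{prop}\label{prop:main}
Suppose that Assumptions~\eqref{as:gap} and~\eqref{as:semigroup} hold. Let $\nu_i^N$ be probability measures carried by the closed balls of radius $\varepsilon_N$ around the points $p_i^N$, where $\varepsilon_N\to0$. Define
\[
R_Nf(p_i^N):=\int f\,\dd\nu_i^N,\qquad\langle\psi_N,f\rangle:=\big\langle\sqrt N\phi_N,R_Nf\big\rangle .
\]
Then $\psi_N\to\phi$ in law in $H^{-s}$ for every $s>d/2$.
\end{prop}

\begin{proof}
By~\eqref{eq:sob}, $\psi_N$ is a random element of $H^{-s}$. For $\psi\in H^{-s}$ write $\Pi_J\psi:=\sum_{j=2}^J\langle\psi,e_j\rangle e_j$.

\emph{Low modes.} For $f\in W$ we have $0\le(f_N,S_\tau^Nf_N)_N\le\e^{-\delta\tau}\|f\|_\infty^2$. By Assumption~\eqref{as:semigroup} and dominated convergence,
\[
(f,G_Nf)_N=\int_0^\infty(f_N,S^N_\tau f_N)_N\,\dd\tau\longrightarrow\int_0^\infty(f,S_\tau f)\,\dd\tau=(f,Gf).
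\]
Since $\|R_Nf-f\|_N\le\varepsilon_N\|\nabla f\|_\infty$ and $G_N$ has norm at most $1/\delta$, also $\E\langle\psi_N,f\rangle^2=(R_Nf,G_NR_Nf)_N\to(f,Gf)$. By polarization the covariance matrices of the centered Gaussian vectors $(\langle\psi_N,e_j\rangle)_{2\le j\le J}$ converge. Thus $\Pi_J\psi_N\to\Pi_J\phi$ in law for each $J$.

\emph{High modes.} By~\eqref{eq:var} and Jensen's inequality,
\[
\E\|\psi_N-\Pi_J\psi_N\|_{H^{-s}}^2\le\frac1\delta\sum_{j>J}\lambda_j^{-s}\|R_Ne_j\|_N^2\le\frac1{\delta N}\sum_{i=1}^N\int\sum_{j>J}\lambda_j^{-s}e_j^2\,\dd\nu_i^N\le\frac{\rho_J}\delta .
\]

Together with~\eqref{eq:tailGFF}, the two steps show that every bounded $1$-Lipschitz function $F$ on $H^{-s}$ satisfies
\[
\limsup_{N\to\infty}|\E F(\psi_N)-\E F(\phi)|\le\big(\delta^{-1/2}+\lambda_2^{-1/2}\big)\rho_J^{1/2}.
\]
The right-hand side tends to $0$ as $J\to\infty$ by Lemma~\ref{lem:tail}.
\end{proof}

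Taking for $\nu_i^N$ the Dirac mass at $p_i^N$ gives $\sqrt N\phi_N\to\phi$ in law in $H^{-s}$. Convergence in $W'$ follows because the restriction map is continuous. This proves Theorem~\ref{thm:1}.\qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{subsec:2}
All weights are positive, so $\lambda_2^N>0$ for each $N$. We may therefore discard finitely many $N$ and assume that $t:=t_N\le1$. Put
\[
\eta:=t^{-d/2-2}\,W_1(\mu^N,\Vb),\qquad Kf(x):=\int p_t(x,y)f(y)\,\mu^N(\dd y).
\]
Then $\eta\to0$ by~\eqref{eq:band}, and on $V_N$
\begin{equation}\label{eq:L}
tL_Nf=f\,K\1-Kf .
\end{equation}

\begin{lemma}\label{lem:key}
For $f\in C^1(M)$ and $g\in L^2(\Vb)$,
\begin{align}
\|Kf-S_tf\|_\infty&\le Ct\eta\,\|f\|_{C^1},\label{eq:A}\\
\|S_{t/2}g\|_N^2&\le\|S_{t/2}g\|^2+Ct\eta\,\|g\|^2.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
By the definition of $W_1$, the integrals of $F\in C^1(M)$ against $\mu^N$ and $\Vb$ differ by at most $t^{d/2+2}\eta\,\|\nabla F\|_\infty$. For~\eqref{eq:B} take $F=(S_{t/2}g)^2$. Multiplying the two bounds of Lemma~\ref{lem:smooth} gives $\|\nabla F\|_\infty\le Ct^{-d/2-1}\|g\|^2$.

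For~\eqref{eq:A} take $F=p_t(x,\cdot)f$. By duality, the first bound of Lemma~\ref{lem:smooth} says that $\|p_{t/2}(x,\cdot)\|\le Ct^{-(d+1)/4}$. The second bound, applied to $p_t(x,\cdot)=S_{t/2}\,p_{t/2}(x,\cdot)$, then gives $\|\nabla F\|_\infty\le Ct^{-d/2-1}\|f\|_{C^1}$.
\end{proof}

\subsubsection{Assumption~\eqref{as:empirical} holds}
By~\eqref{eq:band} we have $W_1(\mu^N,\Vb)\to0$, and Lipschitz functions are dense in $C(M)$. Hence $\mu^N\to\Vb$ weakly.

For an i.i.d.\ sample the points are almost surely distinct. The strong law of large numbers, applied to a countable dense subset of $C(M)$, shows that almost surely $\int F\,\dd\mu^N\to\int F\,\dd\Vb$ for all $F\in C(M)$. This convergence is uniform on compact subsets of $C(M)$. By the Arzel\`a--Ascoli theorem the $1$-Lipschitz functions vanishing at a given point form such a subset, so $W_1(\mu^N,\Vb)\to0$. The bandwidth $t_N=W_1(\mu^N,\Vb)^{1/(d+4)}$ thus tends to $0$ and gives $\eta=W_1(\mu^N,\Vb)^{1/2}\to0$. This proves the last assertion of the Theorem.

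\subsubsection{Assumption~\eqref{as:semigroup} holds}
Apply~\eqref{eq:A} to $\1$ and to $e_j$, and insert the result in~\eqref{eq:L}. For fixed $j$ this gives $L_Ne_j=t^{-1}(1-\e^{-t\lambda_j})e_j+O(\eta)$ uniformly on $V_N$, so
\begin{equation}\label{eq:eig}
\|(L_N-\lambda_j)e_j\|_N\to0 .
\end{equation}
Since $|\e^{-\tau a}-\e^{-\tau b}|\le\tau|a-b|$ for $a,b\ge0$, diagonalizing $L_N$ shows that
\[
\|(S_\tau^N-\e^{-\tau\lambda_j})e_j\|_N\le\tau\|(L_N-\lambda_j)e_j\|_N\to0 .
\]
Thus $\|S^N_\tau h-S_\tau h\|_N\to0$ for every finite linear combination $h$ of eigenfunctions. Let $f\in W$. Both semigroups are contractions, so by Assumption~\eqref{as:empirical}
\[
\limsup_{N\to\infty}\|S_\tau^Nf-S_\tau f\|_N\le\lim_{N\to\infty}\big(\|f-h\|_N+\|S_\tau(f-h)\|_N\big)\le2\|f-h\|,
\]
which can be made arbitrarily small. Using Assumption~\eqref{as:empirical} once more,
\[
(f_N,S_\tau^Nf_N)_N=(f,S_\tau^Nf)_N-(f,\1)_N^2\longrightarrow(f,S_\tau f).
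\]

\subsubsection{Assumption~\eqref{as:gap} holds}
Let $u:V_N\to\R$ satisfy $(u,\1)_N=0$ and $\|u\|_N=1$, and set
\[
g(x):=\int p_{t/2}(x,y)u(y)\,\mu^N(\dd y),\qquad x\in M .
\]
The semigroup property gives $S_{t/2}g=Ku$. The symmetry of $p_{t/2}$ gives $(g,h)=(u,S_{t/2}h)_N$ for all $h\in L^2(\Vb)$. With $h=\1$ we see that $g$ has mean zero, so $\|S_{t/2}g\|^2\le\e^{-t\lambda_2}\|g\|^2$. With $h=g$ we get
\begin{equation}\label{eq:gram}
\|g\|^2=(u,S_{t/2}g)_N=(u,Ku)_N .
\end{equation}
The Cauchy--Schwarz inequality and~\eqref{eq:B} now yield
\[
\|g\|^4\le\|S_{t/2}g\|_N^2\le\big(\e^{-t\lambda_2}+Ct\eta\big)\|g\|^2,
\]
so that $(u,Ku)_N\le\e^{-t\lambda_2}+Ct\eta$. Moreover $K\1\ge1-Ct\eta$ by~\eqref{eq:A}. Inserting both bounds in~\eqref{eq:L} and minimizing $(u,L_Nu)_N$ over $u$, we obtain
\[
\lambda_2^N\ge\frac{1-\e^{-t\lambda_2}}{t}-C\eta\longrightarrow\lambda_2>0 .
\]
This proves Assumption~\eqref{as:gap}. Conversely, testing with the centered restriction of $e_2$ and using~\eqref{eq:eig} and Assumption~\eqref{as:empirical},
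\[
\lambda_2^N\le\frac{(e_2,L_Ne_2)_N}{\|e_2\|_N^2-(e_2,\1)_N^2}\longrightarrow\lambda_2 .
\]
Hence $\lambda_2^N\to\lambda_2$, and Theorem~\ref{thm:2} is proved.\qed

\section{Convergence of the Voronoi extension}\label{sec:vor}

In view of Proposition~\ref{prop:main}, it only remains to check that the cells shrink.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The cell $C_i$ contains a small ball around $p_i^N$, so $v_i>0$. It lies in the closed ball around $p_i^N$ of radius $\varepsilon_N:=\max_{x\in M}\dist(x,V_N)$. Given $r>0$, cover $M$ by finitely many open balls of radius $r$. Each has positive volume, so by Assumption~\eqref{as:empirical} each meets $V_N$ for large $N$, and then $\varepsilon_N\le2r$. Thus $\varepsilon_N\to0$. Now apply Proposition~\ref{prop:main} with $\nu_i^N:=\Vb(\,\cdot\cap C_i)/v_i$, for which $\psi_N=\sqrt N\widetilde\phi_N$.
\end{proof}

\begin{rmk}[Optimality of the exponent]\label{rmk:sharp}
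Theorem~\ref{thm:3} fails for $0\le s\le d/2$, even for the graphs of Theorem~\ref{thm:2}. Only this Remark uses Weyl's law $\lambda_j\sim c\,j^{2/d}$, and nothing above depends on it. Fix grids with $W_1(\mu^N,\Vb)\to0$, let $R_N$ be the averaging over Voronoi cells, and put
\[
a_N:=\sum_{j\ge2}\lambda_j^{-d/2}\var_{\mu^N}(R_Ne_j).
\]
This sum is finite by Bessel's inequality. Each variance tends to $1$ and $\sum_{j\ge2}\lambda_j^{-d/2}=\infty$, so $a_N\to\infty$ by Fatou's lemma. Hence the bandwidth given for large $N$ by $t_N:=\max\{W_1(\mu^N,\Vb)^{1/(d+4)},a_N^{-1/2}\}$ satisfies~\eqref{eq:band}.

The identity~\eqref{eq:gram} holds for every $u$, so $K$ is positive semi-definite on $V_N$. By~\eqref{eq:L} and~\eqref{eq:A} it follows that $L_N\le2/t_N$ for large $N$. Then $(u,G_Nu)_N\ge\frac12t_N\var_{\mu^N}(u)$, and
\[
\E\|\sqrt N\widetilde\phi_N\|_{H^{-d/2}}^2\ge\tfrac12t_Na_N\ge\tfrac12a_N^{1/2}\longrightarrow\infty .
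\]
A finite-dimensional centered Gaussian vector $X$ with covariance eigenvalues $\sigma_k^2$ satisfies $\E\,\e^{-|X|^2/2}=\prod_k(1+\sigma_k^2)^{-1/2}\le(1+\E|X|^2)^{-1/2}$. So the norm of $\sqrt N\widetilde\phi_N$ tends to infinity in probability in $H^{-d/2}$, and therefore in $H^{-s}$ for all $0\le s\le d/2$.
\end{rmk}

\end{document}
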